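\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lex}{\mathbin{\overset{\rightarrow}{\times}}}
\newcommand{\PI}{\mathbf P_{\mathrm I}}
\newcommand{\PII}{\mathbf P_{\mathrm{II}}}

\title{A short proof of the Hahn-type representation\\ of odd involutive residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenei extended Hahn's embedding theorem to odd involutive commutative residuated chains with finitely many positive idempotents, by showing that each of them is an iterated partial sublex product of totally ordered abelian groups. We give a short, self-contained proof of this representation theorem. The non-invertible elements of the chain form a monoid of their own. Multiplication by one idempotent of that monoid yields a chain with one positive idempotent fewer, and a single formula recovers the original chain from it, for both types of product.
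\end{abstract}

\section{Introduction}

By a theorem of Hahn \cite{Hahn}, each totally ordered abelian group is isomorphic to an ordered subgroup of a \emph{Hahn product}, that is, of the lexicographically ordered group of all real functions with well-ordered support on some chain. Jenei \cite{JHahn} found a counterpart in which inverses are replaced by residual complements. His main theorem \cite[Theorem~11.1]{JHahn} builds every odd involutive FL$_e$-chain with $n$ positive idempotents from totally ordered abelian groups, by $n-1$ applications of the partial sublex product construction.\footnote{Numbered references to \cite{JHahn} follow the arXiv version, which incorporates the published correction.} This paper gives a short proof of that theorem, stated below as Theorem~\ref{main}.

Residuated lattices are the algebras of substructural logics \cite{GJKO}, and the chains considered here are models of involutive uninorm logic with fixed point \cite{JIUL}. The proof in \cite{JHahn} studies the convex components of the group part, their suprema and infima, and several kinds of gaps. It determines the products of these elements in four tables, and then treats the two types of product separately, one of them through two successive quotients. A splitting lemma for divisible hulls supplies the second factor. Later, Jenei \cite{JGroups} represented all odd and even involutive FL$_e$-chains by direct systems of groups. That result needs no finiteness assumption. Its proof cuts the chain into layers, converts each layer into a group, and reassembles the order and the operations from the system. The layer method has since been carried over to wider classes \cite{BGJPS}.

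The present proof uses no tables, quotients or layers. It rests on comparing the invertible elements of two monoids, the chain itself and its ideal of non-invertible elements (Lemma~\ref{ideal}). The smaller chain is a principal ideal, and the isomorphism is given by formula \eqref{alpha} in both cases. The whole group part serves as the second factor, so no splitting lemma is needed either. Remark~\ref{hull} shows that the particular groups chosen in \cite{JHahn} can be had as well.

Several ingredients come from earlier work. The induction on the least strictly positive idempotent $u$, the case distinction according to whether $u'$ is idempotent, and the use of $x\to x$ are taken from \cite{JHahn}. Remark~11.4 there outlines a common treatment of the two cases by a nucleus and singles out the condition $xu'<x$; it leaves the verification to the reader and expects no saving from it. For elements of a layer, this condition is identified with invertibility relative to $u$ in the layer-group representation (see \cite[Section~2]{JCat}). Passing to the multiples of an idempotent is an instance of the standard nuclear and conuclear image constructions \cite{GJKO}. Wang \cite[Section~4]{Wang}, working on densification of non-commutative chains, uses both the projection $x\mapsto rx$ for a negative central idempotent $r$ and the renormalization of an invertible dualizing element; these are the two devices behind Lemma~\ref{smaller}. What is offered here is the direct route from these ingredients to the representation. Everything needed for Theorem~\ref{main} is proved below.

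\begin{definition}
An \emph{FL$_e$-chain} $\mathbf X=(X,\leq,\cdot,\to,t,f)$ consists of a chain $(X,\leq)$, a commutative monoid $(X,\cdot,t)$, a constant $f$, and an operation $\to$ such that $xy\leq z$ if and only if $y\leq x\to z$. Its multiplication is then isotone. The \emph{residual complement} of $x$ is $x'=x\to f$. The chain is \emph{involutive} if $x''=x$ for all $x$, and an involutive chain is \emph{odd} if $f=t$. We write \emph{odd chain} for odd involutive FL$_e$-chain. An element $x$ is \emph{positive} if $x\geq t$ and \emph{strictly positive} if $x>t$. An \emph{$o$-group} is a totally ordered abelian group, written multiplicatively and regarded as an odd chain with $x'=x^{-1}$.
\end{definition}

Every odd chain satisfies
\begin{equation}\label{odd}
x''=x\qquad\text{and}\qquad xy\leq t\iff y\leq x' .
\end{equation}
Conversely, let a totally ordered commutative monoid with unit $t$ carry an operation $'$ satisfying \eqref{odd}. Then $t'=t$, the operation $'$ reverses the order, and
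\begin{equation}\label{compare}
x\leq y\iff xy'\leq t .
\end{equation}
Hence $xy\leq z\iff xyz'\leq t\iff y\leq(xz')'$, so we have an odd chain with $x\to z=(xz')'$. In particular, a bijection that preserves the order, the monoid structure and $'$ is an isomorphism of odd chains.

\section{Invertible elements vs.\ idempotent elements}

For a commutative monoid $M$, let $M_\gr$ be its group of invertible elements. The only idempotent in $M_\gr$ is the unit, and
\begin{equation}\label{units}
xy\in M_\gr\iff x\in M_\gr\text{ and }y\in M_\gr .
\end{equation}
If $M$ is an ordered monoid, then multiplication by an element of $M_\gr$ is an order automorphism of $M$.

\begin{proposition}\label{basic}
Let $\mathbf X$ be an odd chain and $x\in X$.
\begin{enumerate}
\item\label{inverse} If $x$ is invertible, then $x'=x^{-1}$.
\item\label{fixed} If $x$ is not invertible, then $px=x$ for some idempotent $p>t$.
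\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{inverse}) We have $y\leq x'\iff xy\leq t\iff y\leq x^{-1}$.

(\ref{fixed}) Let $p=x\to x=(xx')'$, the greatest $y$ with $yx\leq x$. Then $p\geq t$, so $px=x$. It follows that $p^2x=x$, whence $p^2\leq p\leq p^2$. If $p=t$, then $xx'=t$ and $x$ is invertible.
\end{proof}

Thus every subgroup of $X_\gr$ is a subalgebra of $\mathbf X$ and an $o$-group. We call $\mathbf X_\gr$ the \emph{group part} of $\mathbf X$.

\section{Partial sublex products}

We recall the construction from \cite[Definitions~4.2 and~B]{JHahn}, in the case used by the main theorem, where the second factor is a group.

Given an $o$-group $\mathbf G$, form $G^{\top\bot}$ by adjoining a top $\top$ and a bottom $\bot$. Put $\top y=\top$ for $y\neq\bot$, and $\bot y=\bot$ for all $y$. Let $y\mapsto y^-$ invert the elements of $G$ and interchange $\top$ and $\bot$. The symbol $\lex$ denotes the Cartesian product with the lexicographic order and coordinatewise multiplication.

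\begin{definition}\label{product}
Let $\mathbf A$ be an odd chain with residual complement $^*$, and let $\mathbf G$ be an $o$-group.

\smallskip\noindent I. Given subgroups $\mathbf Z\leq\mathbf A_\gr$ and $\mathbf H\leq\mathbf Z\lex\mathbf G$, the \emph{type I partial sublex product} $\PI(\mathbf A,\mathbf Z,\mathbf G,\mathbf H)$ has the universe and the complement
\[
H\cup(Z\times\{\top\})\cup(A\times\{\bot\}),\qquad
(a,y)'=\begin{cases}(a^*,y^-)&\text{if }a\in Z,\\ (a^*,\bot)&\text{if }a\notin Z.\end{cases}
\]

\noindent II. Suppose that $A_\gr$ is \emph{discretely embedded} in $A$: each $a\in A_\gr$ has a lower cover $a_\downarrow$ and an upper cover in $A$, and both lie in $A_\gr$. Given a subgroup $\mathbf H\leq\mathbf A_\gr\lex\mathbf G$, the \emph{type II partial sublex product} $\PII(\mathbf A,\mathbf G,\mathbf H)$ has the universe and the complement
\[
H\cup(A\times\{\top\}),\qquad
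(a,y)'=\begin{cases}(a^*,y^-)&\text{if }(a,y)\in H,\\ ((a^*)_\downarrow,\top)&\text{if }a\in A_\gr,\ y=\top,\\ (a^*,\top)&\text{if }a\notin A_\gr,\ y=\top.\end{cases}
\]

In both types the order and the multiplication are those of $A\lex G^{\top\bot}$, both constants are the unit of $\mathbf H$, and $x\to z=(xz')'$.
\end{definition}

The invertible elements of either product are exactly those of $H$. It is shown in \cite{JHahn} that these products are always odd chains. We do not rely on this: for the products that occur below it follows from the isomorphism of Lemma~\ref{step}.

\begin{example}
Let $A=Z=\{e\}$ and $H=\{e\}\times G$. The type I product is a copy of $G^{\top\bot}$. Its only strictly positive idempotent is $(e,\top)$, whose complement $(e,\bot)$ is idempotent. Next take the additive groups $A=\mathbb Z$, $G=\mathbb R$ and $H=\mathbb Z\times\mathbb R$. The type II product is \cite[Example~3.1]{JHahn}. Its only strictly positive idempotent is $(0,\top)$, whose complement $(-1,\top)$ is not idempotent. Instead, $(-1,\top)$ is invertible in the monoid $\mathbb Z\times\{\top\}$. The next section shows that there is no third possibility.
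\end{example}

\section{The monoid of non-invertible elements}

In this section and the next, $\mathbf X$ is an odd chain which has a least strictly positive idempotent $u$. Put
\[
d=u',\qquad U=X_\gr,\qquad N=uX=\{x\in X:ux=x\},\qquad W=N_\gr .
\]
Here $N$ is an ideal of $X$ and is regarded as a monoid with unit $u$. For $w\in W$, the symbol $w^{-1}$ means the inverse in $N$, so $ww^{-1}=u$. Note that $d<t<u$, and that $ug\in W$ for every $g\in U$.

\begin{lemma}\label{ideal}\leavevmode
\begin{enumerate}
\item\label{N} $N=X\setminus U$. Hence $N$ is closed under $'$, and $d\in N$.
\item\label{gap} Let $x\in N$. If $x\geq t$ then $x\geq u$, and if $x\leq t$ then $x\leq d$.
\item\label{cover} If $w\in W$, then $dw$ is the lower cover of $w$ in $N$, and $w'=dw^{-1}$.
\item\label{rest} If $x\in N\setminus W$, then $dx=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{N}) Since $u\notin U$, \eqref{units} shows that $N$ is disjoint from $U$. If $x\notin U$, Proposition~\ref{basic} gives an idempotent $p\geq u$ with $px=x$. Then $x\leq ux\leq px=x$, so $x\in N$. The involution $'$ preserves $U$, and therefore also $N$.

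(\ref{gap}) If $x\geq t$, then $x=ux\geq u$. If $x\leq t$, apply this to $x'$.

(\ref{cover}) By (\ref{gap}), $d$ is the lower cover of $u$ in $N$. Multiplication by $w$ is an order automorphism of $N$, and it carries the pair $d,u$ to the pair $dw,w$. Moreover, for $y\in N$,
\[
y\leq w'\iff wy\leq t\iff wy\leq d\iff y\leq dw^{-1}.
\]
Both $w'$ and $dw^{-1}$ lie in $N$, so they are equal.

(\ref{rest}) Suppose that $x\in N$ and $dx\neq x$. Then $dx<x$, because $d<t$. Put $y=(dx)'\in N$. From $dxy\leq t$ we get $xy\leq d'=u$. From $x\not\leq dx$ and \eqref{compare} we get $xy>t$, so $xy\geq u$ by (\ref{gap}). Thus $xy=u$ and $x\in W$.
\end{proof}

\section{One-step decomposition}

We say that $\mathbf X$ is of \emph{type I} if $d$ is idempotent, and of \emph{type II} otherwise. In type II we have $d\in W$, by Lemma~\ref{ideal}(\ref{rest}). Put
\[
e=\begin{cases}d&\text{in type I},\\ u&\text{in type II},\end{cases}
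\qquad A=eX=\{x\in X:ex=x\},\qquad Z=eW .
\]
In either type, $e$ is an idempotent of $N$, $e\leq u$, and $e'\in W$. By Lemma~\ref{ideal}(\ref{cover}) and (\ref{rest}),
\begin{equation}\label{A}
A=N\setminus W\ \text{ in type I},\qquad A=N\ \text{ in type II}.
\end{equation}

\begin{lemma}\label{smaller}\leavevmode
\begin{enumerate}
\item\label{isodd} With the order and the multiplication of $X$, the set $A$ is an odd chain $\mathbf A$ with unit $e$ and residual complement $x^*=e(e'x)'$.
\item\label{count} The positive idempotents of $\mathbf A$ are $e$ and the idempotents $p>u$ of $\mathbf X$.
\item\label{Z} $Z$ is a subgroup of $A_\gr$. In type II, $Z=W=A_\gr$ is discretely embedded in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{isodd}) We check \eqref{odd} in $A$. Let $x,y\in A$. Since $ey=y$ and $x^*\leq u(e'x)'=(e'x)'$,
\[
xy\leq e\iff e'xy\leq t\iff y\leq(e'x)'\iff y\leq x^* .
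\]
Apply this with $x^*$ in place of $x$, and use $x^*y=(e'x)'y$, \eqref{compare} and $e'\in W$:
\[
y\leq x^{**}\iff e'x^*y\leq t\iff (e'y)(e'x)'\leq t\iff e'y\leq e'x\iff y\leq x .
\]
Hence $x^{**}=x$.

(\ref{count}) An idempotent $p>u$ lies neither in $U$ nor in $W$, so $p\in A$ by \eqref{A}, and $p>e$. Conversely, if $p\in A$ and $p>e$, then $p>d$, so $p\geq u$ by Lemma~\ref{ideal}(\ref{gap}). Also $p\neq u$, since $u\notin A$ in type I and $u=e$ in type II.

(\ref{Z}) The monoid homomorphism $x\mapsto ex$ from $N$ to $A$ maps $W$ onto a subgroup of $A_\gr$. In type II it is the identity map, and by Lemma~\ref{ideal}(\ref{cover}) the covers of $w\in W$ in $A$ are $dw$ and $d^{-1}w$, both in $W$.
\end{proof}

For $g\in U$ we have $eg=e(ug)\in Z$. Therefore
\[
H=\{(eg,g):g\in U\}
\]
is the universe of a subgroup $\mathbf H\leq\mathbf Z\lex\mathbf U$. Define $\alpha\colon X\to A\times U^{\top\bot}$ by
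\begin{equation}\label{alpha}
\alpha(x)=(ex,\sigma(x)),\qquad
\sigma(x)=\begin{cases}x&\text{if }x\in U,\\ \bot&\text{if $\mathbf X$ is of type I and }x\in A,\\ \top&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{step}
The map $\alpha$ is an isomorphism from $\mathbf X$ onto $\PI(\mathbf A,\mathbf Z,\mathbf U,\mathbf H)$ in type I, and onto $\PII(\mathbf A,\mathbf U,\mathbf H)$ in type II.
\end{lemma}

\begin{proof}
\emph{Range.} In type I, $X$ is the disjoint union of $U$, $W$ and $A$, whose images are $H$, $Z\times\{\top\}$ and $A\times\{\bot\}$. In type II, $X$ is the disjoint union of $U$ and $A$, whose images are $H$ and $A\times\{\top\}$.

\smallskip\noindent
\emph{Multiplication.} The map $x\mapsto ex$ is multiplicative, and $\alpha(t)=(e,t)$ is the unit of $\mathbf H$. We have $\sigma(x)\in U$ if and only if $x\in U$. In type I we have $\sigma(x)\neq\bot$ if and only if $ux\in W$. By \eqref{units}, applied in $X$ and in $N$, each of these conditions holds for a product exactly when it holds for both factors. This is the rule for multiplying in $U^{\top\bot}$, so $\sigma(xy)=\sigma(x)\sigma(y)$.

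\smallskip\noindent
\emph{Order.} Let $x<y$. We show that $\alpha(x)<\alpha(y)$, which makes $\alpha$ an order isomorphism onto its range. Since $ex\leq ey$, it suffices to assume $ex=ey$ and prove $\sigma(x)<\sigma(y)$.

If $\sigma(y)=\bot$, then $y=dy=dx\leq x$, which is false. So $\sigma(y)\neq\bot$, and we may assume $\sigma(x)\neq\bot$ as well. Then $ux=uy$. Indeed, in type II this is our assumption, while in type I the elements $ux,uy\in W$ have the same lower cover $dx=dy$ in $N$. Now $x<y\leq uy=ux$, so $x\notin N$, that is, $x\in U$. As $\sigma(y)$ is $y$ or $\top$, we get $\sigma(x)=x<\sigma(y)$.

\smallskip\noindent
\emph{Complement.} We show that $\alpha(x')=\alpha(x)'$. Recall from Proposition~\ref{basic}(\ref{inverse}) that $^*$ is inversion on $A_\gr$. For $x\in U$ this gives $\alpha(x')=(ex^{-1},x^{-1})=\alpha(x)'$.

Next let $w\in W$. By Lemma~\ref{ideal}(\ref{cover}), $w'=dw^{-1}$ and $(dw)'=w^{-1}$. In type I we have $(dw)^*=dw^{-1}$, so
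\[
\alpha(w')=(dw^{-1},\bot)=\alpha(w)',\qquad \alpha((dw)')=(dw^{-1},\top)=\alpha(dw)' .
\]
In type II we have $dW=W$, and $\alpha(w')=(dw^{-1},\top)=((w^*)_\downarrow,\top)=\alpha(w)'$.

There remains $x\in N\setminus(W\cup dW)$. As just seen, $W\cup dW$ is closed under $'$, so $x'$ also lies in $N\setminus(W\cup dW)$. By Lemma~\ref{ideal}(\ref{rest}), multiplication by $u$ or by $d$ fixes both $x$ and $x'$. Hence $x,x'\in A\setminus Z$, $x^*=e(e'x)'=x'$ and $\sigma(x')=\sigma(x)$. Thus $\alpha(x')=(x^*,\sigma(x))=\alpha(x)'$.
\end{proof}

\section{Group representation}

\begin{theorem}[Jenei {\cite[Theorem~11.1]{JHahn}}]\label{main}
Let $\mathbf X$ be an odd involutive FL$_e$-chain with exactly $n$ positive idempotents, where $1\leq n<\infty$. Then there are an $o$-group $\mathbf H_1$ and, for $i=2,\ldots,n$, $o$-groups $\mathbf Z_{i-1},\mathbf G_i,\mathbf H_i$ and types $\iota_i\in\{\mathrm I,\mathrm{II}\}$ such that
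\[
\mathbf X_1=\mathbf H_1,\qquad
\mathbf X_i=\begin{cases}
\PI(\mathbf X_{i-1},\mathbf Z_{i-1},\mathbf G_i,\mathbf H_i)&\text{if }\iota_i=\mathrm I,\\
\PII(\mathbf X_{i-1},\mathbf G_i,\mathbf H_i)&\text{if }\iota_i=\mathrm{II}
\end{cases}
\]
are well-defined odd chains and $\mathbf X\cong\mathbf X_n$. The group part of each $\mathbf X_i$ is $\mathbf H_i$. For $i\geq2$ we have $\mathbf Z_{i-1}\leq\mathbf H_{i-1}$ and $\mathbf H_i\leq\mathbf Z_{i-1}\lex\mathbf G_i$, and if $\iota_i=\mathrm{II}$, then $Z_{i-1}=H_{i-1}$ is discretely embedded in $X_{i-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=1$, then every element is invertible by Proposition~\ref{basic}(\ref{fixed}), and we take $\mathbf H_1=\mathbf X$.

If $n>1$, then $\mathbf X$ has a least strictly positive idempotent $u$. By Lemma~\ref{smaller}, $\mathbf A$ is an odd chain with $n-1$ positive idempotents. The induction hypothesis lets us identify it with a chain $\mathbf X_{n-1}$ of the stated form, whose group part is $\mathbf H_{n-1}$. Let $\iota_n$ be the type of $\mathbf X$, and put $\mathbf Z_{n-1}=\mathbf Z$, $\mathbf G_n=\mathbf U$ and $\mathbf H_n=\mathbf H$. Lemma~\ref{smaller}(\ref{Z}) and the definition of $H$ give the side conditions. Lemma~\ref{step} shows that $\mathbf X_n$ is an odd chain isomorphic to $\mathbf X$, with group part $\alpha(U)=H_n$.
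\end{proof}

\begin{remark}\label{hull}
The theorem places no restriction on the groups $\mathbf G_i$, but the proof in \cite{JHahn} produces specific ones. At each step it takes the divisible hull $\overline K$ of the group $K=\{x\in X:d<x<u\}$, with the order that extends that of $K$. Our proof allows the same choice.

First, $K=\{g\in U:ug=u\}$. Indeed, if $d<g<u$, then $g\in U$ by Lemma~\ref{ideal}, and $g^{-1}=g'<u$. So $ug\leq u$ and $ug^{-1}\leq u$, which together give $ug=u$. Conversely, if $g\in U$ and $ug=u$, then also $ug^{-1}=u$, so $g<u$ and $g'<u$.

By Baer's theorem \cite{Baer}, a homomorphism from a subgroup of an abelian group into a divisible abelian group extends to the whole group. Extend the inclusion $K\to\overline K$ to $\zeta\colon U\to\overline K$, and put $\sigma(g)=\zeta(g)$ for $g\in U$ and $H=\{(eg,\zeta(g)):g\in U\}$. The proof of Lemma~\ref{step} uses only that $\zeta$ is a homomorphism, except in the last inequality of the paragraph on order, when $x<y$ lie in $U$ and $ux=uy$. In that case $x^{-1}y$ is a strictly positive element of $K$, so $\zeta(x)<\zeta(y)$ as required.
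\end{remark}

We close with the Hahn-type consequences, which correspond to \cite[Corollaries~11.5 and~11.6]{JHahn}.

\begin{corollary}
In Theorem~\ref{main} one can take $\mathbf G_2,\ldots,\mathbf G_n$ to be Hahn products and $\mathbf H_1$ to be a subgroup of a Hahn product.
\end{corollary}

\begin{proof}
Apply Hahn's theorem to $\mathbf X$ in the base of the induction and to $\mathbf U$ in the induction step. In Definition~\ref{product}, enlarging $\mathbf G$ while keeping $\mathbf H$ changes neither the universe nor the operations.
\end{proof}

One cannot ask for $\mathbf H_1$ to be a full Hahn product in general, since $\iota_2=\mathrm{II}$ requires it to be discretely ordered.

\begin{corollary}
With the notation of Theorem~\ref{main}, $X$ embeds, simultaneously as a monoid and as a chain, into $H_1\lex G_2^{\top\bot}\lex\cdots\lex G_n^{\top\bot}$.
\end{corollary}

\begin{proof}
For $i\geq2$, the chain $X_i$ is a submonoid of $X_{i-1}\lex G_i^{\top\bot}$ with the induced order.
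\end{proof}

\end{document}
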